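\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Krel}{K^G_{\mathrm{rel}}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Conjugacy of quasi-free actions on Cuntz algebras without $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L35, 46L55, 46L80, 20C15}

\begin{abstract}
A direct proof is given of Gabe's classification of quasi-free compact group actions on $\mathcal O_n$. Explicit Rokhlin towers and a Fredholm index replace the dynamical Kirchberg--Phillips theorem and equivariant $KK$-theory.
\end{abstract}
\maketitle

Fix $n\geq 2$ and a second countable compact group $G$, and let $s_1,\dots,s_n$ be the canonical generators of the Cuntz algebra $\mathcal O_n$. Each unitary representation $\pi$ of $G$ on $\mathbb C^n$ determines a \emph{quasi-free} action on $\mathcal O_n$ through $\alpha^\pi_g(s_j)=\sum_k\pi(g)_{k,j}s_k$. Gabe \cite{Gabe} classified these actions under the hypotheses below. His argument compares exact triangles in $KK^G$, obtained from Pimsner's theorem \cite{Pimsner}, and then applies the Gabe--Szab\'o classification theorem \cite{GabeSzabo}. For compact groups, the absorption property that this requires is due to Izumi \cite{Izumi}; see also \cite[Theorem 10.21]{MukoharaSuzuki}.

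The proof in this note uses none of those results. It follows R{\o}rdam's method for Cuntz algebras \cite{Rordam}, which Goldstein and Izumi \cite{GoldsteinIzumi} adapted to finite groups. Apart from textbook material, it quotes two classical facts. Recall that a unital $C^\ast$-algebra $D\neq\mathbb C$ is purely infinite and simple if every non-zero positive $a\in D$ satisfies $y^\ast ay=1$ for some $y\in D$. This property passes to matrix algebras and non-zero corners. For such $D$, with $\mathcal U_0(D)$ the identity component of the unitary group:
\begin{itemize}
\item[(C)] Non-zero projections with the same $K_0$-class are Murray--von Neumann equivalent, and $\mathcal U(D)/\mathcal U_0(D)\to K_1(D)$ is an isomorphism (Cuntz \cite[Section 1]{Cuntz81}).
\item[(P)] Every element of $\mathcal U_0(D)$ is a limit of unitaries with finite spectrum (Phillips \cite{Phillips}). It is therefore joined to $1$ by a path of unitaries of length at most $4$.
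\end{itemize}

Write $R(G)$ for the complex representation ring, and call two of its elements \emph{associated} if they differ by an invertible factor.

\begin{theorem*}[Gabe]
Let $\pi_1,\pi_2$ be faithful unitary representations of $G$ on $\mathbb C^n$. Assume either that (1) $G$ is finite, or that (2) for $j=1,2$, each irreducible representation of $G$ occurs in $\bigoplus_{k\geq0}\pi_j^{\otimes k}$. The actions $\alpha^{\pi_1}$ and $\alpha^{\pi_2}$ are conjugate exactly when $1-[\pi_1]$ and $1-[\pi_2]$ are associated in $R(G)$.
\end{theorem*}

\begin{proof}
A \emph{morphism} will mean a unital equivariant $\ast$-homomorphism. The letters $E,F,W$ denote finite-dimensional unitary representations, and $\mathbb C$ is the trivial one. For a unital $G$-$C^\ast$-algebra $B$, a \emph{$G$-map} $E\to F$ over $B$ is an invariant element of $\mathcal L(E,F)\otimes B$. These are multiplied as matrices, and morphisms are applied to them entrywise. A unitary $G$-map is called a \emph{$G$-unitary}.

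Let $V_j$ be $\mathbb C^n$ with the representation $\pi_j$, and let $A_j=(\mathcal O_n,\alpha^{\pi_j})$. The row $S_j=(s_1,\dots,s_n)$ is a $G$-unitary $V_j\to\mathbb C$ over $A_j$. We drop the index $j$ when only one action is involved. By the universal property of $\mathcal O_n$, the assignment $\varphi\mapsto\varphi(S)$ is a bijection from morphisms $A\to B$ to $G$-unitaries $V\to\mathbb C$ over $B$.

Step 1 shows that associatedness is necessary, and Steps 2--6 that it is sufficient.

\step{1}{The degree of a morphism.}
For a Hilbert space $H$ with a unitary representation of $G$, let $Q(H)$ be the algebra of operators with norm continuous $G$-orbit, modulo the compacts. We allow $\dim H<\infty$, in which case $Q(H)=0$. Let $\tau\colon A\to Q(H)$ be a morphism and $X\colon E\to F$ a $G$-unitary over $A$. By averaging, $\tau(X)$ lifts to an equivariant Fredholm operator $E\otimes H\to F\otimes H$. The element
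\[
\ind_\tau(X)=[\text{cokernel}]-[\text{kernel}]\in R(G)
\]
does not depend on the lift.

On $\mathcal F=\bigoplus_{k\geq 0}V^{\otimes k}$, the creation operators form an equivariant isometry $T_0\colon V\otimes\mathcal F\to\mathcal F$ with cokernel $\mathbb C$. They define a morphism $\tau_0\colon A\to Q(\mathcal F)$. Put $d=\ind_{\tau_0}$, so that $d(S)=1$. We claim that for all $\tau$ and $X$,
\begin{equation}\label{eq:index}
\ind_\tau(X)=\ind_\tau(S)\,d(X).
\end{equation}
Both sides are additive under direct sums in $\tau$. The formula holds for $\tau_W=\tau_0\otimes1_W$ on $\mathcal F\otimes W$, where both sides equal $[W]d(X)$. So we are free to add any $\tau_W$ to $\tau$.

By polar decomposition, $\tau(S)$ lifts to an equivariant partial isometry $T\colon V\otimes H\to H$. Let $W=\ker T$. The operator $T\oplus(T_0\otimes1_W)$ has kernel $W$, and its cokernel contains a copy of $W$. After adding $\tau_W$ and making a finite rank perturbation, we may thus assume that $T=(T_1,\dots,T_n)$ is an isometry. Let $W'=\ker T^\ast$. The spaces $T_\mu W'$, for words $\mu$, are mutually orthogonal. Their closed span reduces each $T_i$ and is an equivariant copy of $\mathcal F\otimes W'$, on which $T$ acts as $T_0\otimes1_{W'}$. On its complement the $T_i$ satisfy the Cuntz relations. Hence $\tau=\tau_{W'}\oplus\tau'$, where $\tau'$ lifts to a unital equivariant representation of $A$. All indices for $\tau'$ vanish, which proves \eqref{eq:index}.

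For a morphism $\varphi\colon A_i\to A_j$, define $\deg\varphi=d(\varphi(S_i))\in R(G)$. Take $X=\varphi(S_i)$ in \eqref{eq:index}. First choose $H=\mathbb C$, and then choose $\tau=\tau_0\psi$ for a morphism $\psi\colon A_j\to A_k$. This gives
\[
1-[\pi_i]=(1-[\pi_j])\deg\varphi,\qquad \deg(\psi\varphi)=\deg\psi\,\deg\varphi .
\]
Since $\deg\id=1$, the degree of a conjugacy is invertible, and $1-[\pi_1]$ and $1-[\pi_2]$ are associated.

\step{2}{The fixed-point algebra.}
If $G$ is finite, the matrix coefficients of a faithful representation separate points, and so generate $C(G)$ as a unital algebra. By Schur orthogonality, (2) holds. We assume (2) from now on.

Let $\lambda(x)=\sum_is_ixs_i^\ast$. This is a morphism $A\to A$ with $s_ix=\lambda(x)s_i$. Identify $\mathrm{span}\{s_\mu:|\mu|=k\}$ with $V^{\otimes k}$, so that unit vectors are isometries. Identify $\mathcal C_k=\mathrm{span}\{s_\mu s_\nu^\ast:|\mu|=|\nu|=k\}$ with $\mathcal L(V^{\otimes k})$, so that $\lambda$ is the shift $x\mapsto 1\otimes x$.

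\smallskip
(a) \emph{Every non-zero projection $p\in\mathcal C_k^G$ dominates the range of an isometry in $A^G$.} By (2), some $V^{\otimes l}$ contains the conjugate of an irreducible summand of $pV^{\otimes k}$. Then $(pV^{\otimes k})\otimes V^{\otimes l}$ contains an invariant unit vector, and this is the desired isometry.

\smallskip
(b) \emph{For each $L\geq1$ there is an isometry $t\in A^G$ such that $t,\lambda(t),\dots,\lambda^L(t)$ have mutually orthogonal ranges.} Let $q\in\mathcal C^G_{L+2}$ be the projection onto the tensors that are antisymmetric in the first and last factors. Since $n\geq2$, we have $q\neq0,1$. The projections $q,\lambda(q),\dots,\lambda^L(q)$ act on disjoint pairs of tensor factors, so
\[
p=q\,(1-\lambda(q))\cdots(1-\lambda^L(q))
\]
is a non-zero projection in $\mathcal C_{2L+2}^G$. For $1\leq k\leq L$ it is orthogonal to $\lambda^k(q)$, and hence to $\lambda^k(p)$. Apply (a) to $p$.

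\smallskip
(c) \emph{$A^G$ is purely infinite and simple.} By (b), $A^G\neq\mathbb C$. Let $P$ be the faithful expectation on $A$ given by averaging over the gauge action; it commutes with $G$. Let $a\in A^G$ be positive and non-zero, scaled so that $\|P(a)\|=1$. Averaging an approximant over $G$, we find a self-adjoint $b\in A^G$ with $\|a-b\|<1/4$ that is a linear combination of elements $s_\mu s_\nu^\ast$, say with $|\mu|,|\nu|\leq L$. Take $t$ from (b) and put $r=\lambda^L(t)$. Then
\[
r^\ast s_\mu s_\nu^\ast r=s_\mu\,\lambda^{L-|\mu|}(t)^\ast\lambda^{L-|\nu|}(t)\,s_\nu^\ast=\delta_{|\mu|,|\nu|}\,s_\mu s_\nu^\ast ,
\]
so $r^\ast br=P(b)\in\mathcal C_L^G$. The largest eigenvalue $\gamma$ of $P(b)$ exceeds $3/4$. Applying (a) to its spectral projection gives an isometry $x\in A^G$ with $\|x^\ast r^\ast arx-\gamma\|<1/4$. Thus $x^\ast r^\ast arx$ is invertible, and (c) follows.

\step{3}{Rokhlin towers.}
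\emph{For each $N\geq2$ there are non-zero projections $e_0,\dots,e_{N-1}$ and $f_0,\dots,f_N$ in $A^G$ with total sum $1$, and a unitary $z\in A^G$ with $\|z-1\|\leq7/N$, such that $\Ad z\circ\lambda$ permutes each of the two families cyclically.}

Take $t$ from (b) with $L=\ell N$, and write $\approx$ for equality up to an error that tends to $0$ as $\ell\to\infty$ with $N$ fixed. The elements
\[
t_k=\frac1{\sqrt\ell}\sum_{m=0}^{\ell-1}\lambda^{k+mN}(t),\qquad 0\leq k<N,
\]
are isometries in $A^G$ with orthogonal ranges. We have $\lambda(t_k)=t_{k+1}$ for $k<N-1$, and $\|\lambda(t_{N-1})-t_0\|=\sqrt{2/\ell}$. The projection $p=1-\sum_kt_kt_k^\ast$ therefore satisfies $\lambda(p)\approx p$. It is non-zero because it dominates the range of $\lambda^L(t)$. Put $e_k=t_k(1-p)t_k^\ast$. Then $\lambda(e_k)\approx e_{k+1}$, with indices read cyclically.

The $N+1$ partial isometries $t_0p,\dots,t_{N-1}p,p$ have initial projection $p$ and orthogonal ranges adding up to $1-\sum_ke_k$. They generate a copy of $M_{N+1}(\mathbb C)$ in $A^G$. On the unit ball of this copy, $\lambda\approx\Ad c$, where $c$ is the permutation matrix of an $N$-cycle and a fixed point. With multiplicity, the eigenvalues of $c$ are $\exp(2\pi ik/N)$ for $0\leq k\leq N$. Changing these to $\exp(2\pi ik/(N+1))$ produces a unitary $c'\in M_{N+1}(\mathbb C)$ with $\|c'-c\|\leq2\pi/(N+1)<7/N$. It has the eigenvalues of an $(N+1)$-cycle, so $\Ad c'$ cyclically permutes orthogonal minimal projections $f_0,\dots,f_N$ of $M_{N+1}(\mathbb C)$.

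Put $z_0=c'c^\ast+\sum_ke_k$ and $\rho_0=\Ad z_0\circ\lambda$. Then $\rho_0(e_k)\approx e_{k+1}$ and $\rho_0(f_k)\approx f_{k+1}$. For large $\ell$, the element
\[
\sum_ke_{k+1}\rho_0(e_k)+\sum_kf_{k+1}\rho_0(f_k)\approx1
\]
is invertible. Its unitary part $z_1\approx 1$ conjugates $\rho_0(e_k)$ to $e_{k+1}$ and $\rho_0(f_k)$ to $f_{k+1}$. So $z=z_1z_0$ works when $\ell$ is large enough.

\step{4}{Uniqueness.}
\emph{If $\varphi\colon A\to A$ is a morphism with $\varphi(S)S^\ast\in\mathcal U_0(A^G)$, then $\varphi$ is a pointwise limit of automorphisms $\Ad v$ with $v\in\mathcal U(A^G)$.}

A path from $1$ to $\varphi(S)S^\ast$ gives a pointwise continuous path of morphisms $\varphi_\theta$ from $\varphi_0=\id$ to $\varphi_1=\varphi$. Fix $N$, take $z$ and the towers from Step 3, and put $\rho=\Ad z\circ\lambda$. Define linear isometries $\Gamma_\theta\colon A^G\to A^G$ by
\[
\Gamma_\theta(x)=\varphi_\theta(zS)\,(1_V\otimes x)\,(zS)^\ast ,
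\]
so that $\Gamma_0=\rho$. For a projection $e\in A^G$, let
\[
I_\theta(e)=\{x\in A^G:x^\ast x=e,\ xx^\ast=\varphi_\theta(e)\}.
\]
Since $zS(1_V\otimes e)(zS)^\ast=\rho(e)$, the map $\Gamma_\theta$ sends $I_\theta(e)$ into $I_\theta(\rho(e))$.

Let $p_0,\dots,p_{m-1}$ be one of the two towers, and set $p_m=p_0$. Since $\theta\mapsto\varphi_\theta(p_0)$ is a continuous path of projections in $A^G$, there is a continuous path $x_\theta\in I_\theta(p_0)$ with $x_0=p_0$. Then $x_\theta^\ast\Gamma_\theta^m(x_\theta)$ is a path of unitaries in $p_0A^Gp_0$ starting at $p_0$. By (c) and (P), its endpoints are also joined by a unitary path of length at most $4$. Multiply that path by $x_1$ and subdivide it. Writing $\Gamma=\Gamma_1$, we obtain $y_0,\dots,y_m\in I_1(p_0)$ with
\[
y_0=\Gamma^m(x_1),\qquad y_m=x_1,\qquad\|y_{k-1}-y_k\|\leq4/m .
\]
As $y_0=\Gamma^m(y_m)$, the element
\[
v'=\sum_{k=0}^{m-1}\Gamma^k(y_k)=\sum_{k=1}^{m}\Gamma^k(y_k)\in I_1(p_0+\dots+p_{m-1})
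\]
satisfies $\Gamma(v')-v'=\sum_{k=1}^m\Gamma^k(y_{k-1}-y_k)$. The $k$th term lies in $\varphi(p_k)Ap_k$ and has norm at most $4/N$.

Adding the elements $v'$ for the two towers gives a unitary $v\in A^G$. The error terms have orthogonal left supports and orthogonal right supports, so $\|\Gamma(v)-v\|\leq4/N$. Equivalently, $\|\varphi(zS)(1_V\otimes v)-vzS\|\leq4/N$. Since $\|z-1\|\leq7/N$, we get $\|\varphi(s_i)-vs_iv^\ast\|\leq18/N$ for all $i$. Now let $N\to\infty$.

\step{5}{Existence.}
\emph{If $1-[\pi_1]=u(1-[\pi_2])$ with $u\in R(G)$ invertible, then there are morphisms $\varphi\colon A_1\to A_2$ and $\psi\colon A_2\to A_1$ such that $\psi\varphi$ and $\varphi\psi$ satisfy the hypothesis of Step 4.}

The row $(s_\mu)_{|\mu|=k}$ is a $G$-unitary $V^{\otimes k}\to\mathbb C$ over $A$. By (2), every $E$ therefore admits an isometric $G$-map into a trivial representation $\mathbb C^l$. Its range is a projection $p_E\in M_l(A^G)$, and the $G$-maps $E\to F$ are identified with $p_FM_\infty(A^G)p_E$. Since the inclusion of a full corner is an isomorphism on $K_1$, (c) and (C) give the following over $A$.
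\begin{itemize}
\item[(i)] If $E,F\neq0$ and there is a $G$-unitary $E\oplus W\to F\oplus W$, then there is a $G$-unitary $E\to F$.
\item[(ii)] The map $y\mapsto y\oplus1_W$ induces a bijection from the path components of $\mathcal U(A^G)$ to those of the $G$-unitaries $\mathbb C\oplus W\to\mathbb C\oplus W$.
\end{itemize}

Call two $G$-unitaries $X,X'$ over $A$ \emph{equivalent} if $X\oplus1_W$ is homotopic through $G$-unitaries to $c(X'\oplus1_{W'})c'$, for some $W,W'$ and some $G$-unitaries $c,c'$ with scalar entries. The equivalence classes form an abelian group $\Krel(A)$ under direct sum. Indeed, up to a scalar flip, $X\oplus X^\ast$ is a self-adjoint $G$-unitary, which is homotopic to $1$. The formula $[W][X]=[1_W\otimes X]$ makes $\Krel(A)$ an $R(G)$-module, and morphisms induce module maps. Setting $\partial[X]=[F]-[E]$ for $X\colon E\to F$ defines a module map $\partial\colon\Krel(A)\to R(G)$, with $\partial[S_j]=1-[\pi_j]$.

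Represent $u[S_2]\in\Krel(A_2)$ by $X\colon E\to F$. Applying $\partial$ gives $[F]-[E]=1-[\pi_1]$, so $F\oplus V_1\cong\mathbb C\oplus E$. After adding $1_{V_1}$ and multiplying by scalar $G$-unitaries, we may assume that $X$ maps $V_1\oplus E$ to $\mathbb C\oplus E$. By (i) there is a $G$-unitary $Y\colon V_1\to\mathbb C$ over $A_2$. By (ii), $X(Y\oplus1_E)^\ast$ is homotopic to $y\oplus1_E$ for some $y\in\mathcal U(A_2^G)$, so $[X]=[yY]$. Define $\varphi$ by $\varphi(S_1)=yY$, and construct $\psi$ from $u^{-1}$ in the same way. Then
\[
\varphi_\ast[S_1]=u[S_2],\qquad\psi_\ast[S_2]=u^{-1}[S_1],
\]
and hence $[\psi\varphi(S_1)]=[S_1]$.

This means that $\psi\varphi(S_1)\oplus1_W$ is homotopic to some $c(S_1\oplus1_{W'})c'$. The existence of $c$ forces $W\cong W'$, so we may take $W=W'$. Then $c$ and $c'$ are unitaries in finite-dimensional $C^\ast$-algebras of intertwiners, and can be deformed to $1$. Thus $\psi\varphi(S_1)S_1^\ast\oplus1_W$ is homotopic to $1$, and (ii) gives $\psi\varphi(S_1)S_1^\ast\in\mathcal U_0(A_1^G)$. The same argument applies to $\varphi\psi$.

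\step{6}{Intertwining.}
It remains to run Elliott's argument with invariant unitaries. By Steps 4 and 5, $\psi\varphi$ and $\varphi\psi$ are pointwise limits of conjugations by invariant unitaries. This remains true if $\varphi$ or $\psi$ is conjugated by an invariant unitary. We can therefore choose inductively such conjugates $\varphi_k$ of $\varphi$ and $\psi_k$ of $\psi$, and increasing finite sets $\mathcal X_k\subset A_1$ and $\mathcal Y_k\subset A_2$ with dense unions, so that $\varphi_k(\mathcal X_k)\subset\mathcal Y_k$, $\psi_k(\mathcal Y_k)\subset\mathcal X_{k+1}$, and
\[
\|\psi_k\varphi_k(x)-x\|<2^{-k},\qquad\|\varphi_{k+1}\psi_k(y)-y\|<2^{-k}
\]
for $x\in\mathcal X_k$ and $y\in\mathcal Y_k$. For these $x$ and $y$, both $\|\varphi_{k+1}(x)-\varphi_k(x)\|$ and $\|\psi_{k+1}(y)-\psi_k(y)\|$ are less than $2^{1-k}$. Hence $(\varphi_k)$ and $(\psi_k)$ converge pointwise to mutually inverse morphisms, and the two actions are conjugate.
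\end{proof}

Gabe remarks in \cite{Gabe} that a conjugacy ought to induce an invertible element of $R(G)$ relating $1-[\pi_1]$ and $1-[\pi_2]$, and leaves this open. The degree in Step 1 is such an element. That step is an equivariant form of the index computation of $\mathrm{Ext}(\mathcal O_n)$ in \cite{PimsnerPopa,PaschkeSalinas}, and the splitting used there is the Wold decomposition of a row isometry \cite{Popescu}.

For finite $G$, the conclusion of Step 4 is contained in \cite[Theorem 3.1]{GoldsteinIzumi}, where the towers come from a Rokhlin theorem of Kishimoto for the AF algebra $(\bigotimes M_n(\mathbb C))^G$. That route is not available for all compact groups. For $G=SU(n)$ the AF algebra has a shift-invariant character, given by the symmetric tensors, and so contains no towers. The isometries of Step 2(b) are what allow the towers to be written down in $\mathcal O_n^G$ instead.

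The remaining devices have well-known sources. Step 2(c) adapts Cuntz's proof of simplicity \cite{Cuntz77}, as Doplicher and Roberts \cite{DR} did for subgroups of $SU(n)$. Averaging along an orbit, and absorbing the remainder into a second tower, go back to Kishimoto \cite{Kishimoto} and Nakamura \cite{Nakamura}. Spreading a unitary along a tower is the technique of Herman and Ocneanu \cite{HermanOcneanu}, used for Cuntz algebras in \cite{Rordam}. The group in Step 5 is a relative $K$-group in the sense of Karoubi \cite[Chapter II]{Karoubi}.

\end{document}
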